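\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Asy}{\textnormal{\textsc{[Asy($\gamma$)]}}}
\newcommand{\Spike}{\textnormal{\textsc{[Spike($\ell_1,\ldots,\ell_r$)]}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\agg}{agg}

\title{Optimal Shrinkage of Eigenvalues by Band Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donoho, Gavish and Johnstone proved that in the spiked covariance model the
loss of an eigenvalue shrinker converges to a sum, or a maximum, of
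$2$-by-$2$ losses, and that minimizing these yields the only asymptotically
admissible shrinker. We give an elementary proof, based on reducing the data
matrix to band form. The hardest input to the original argument controls the
noise eigenvalues beyond the bulk edge through Airy asymptotics of Laguerre
polynomials. We replace it by a short stopping-time argument. The limits of
the sample eigenvalues and eigenvectors, previously quoted, follow from one
linear recurrence. Two hypotheses of the theorem become unnecessary, and the
comparison with the equivariant oracle is obtained in a few more lines.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X_1,\ldots,X_n$ be independent $\mathcal N(0,\Sigma)$ vectors in
$\mathbb R^p$. Their sample covariance $S=n^{-1}\sum_iX_iX_i'$ has
eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ and orthonormal eigenvectors
$v_1,\ldots,v_p$. Following Stein \cite{stein}, one estimates $\Sigma$ by
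keeping the $v_j$ and changing the $\lambda_j$. Donoho, Gavish and Johnstone
\cite{DGJ} found the best way to do so when $p$ is proportional to $n$ and
$\Sigma-I$ has fixed rank.

Their proof has two substantial inputs. One is the limit theory of spiked
eigenvalues and eigenvectors \cite{BBP,BS,paul,BGN}. The other, needed because
the rank is unknown, is a companion paper of Johnstone \cite{J} on noise
eigenvalues outside the bulk. We use neither. Apart from linear algebra and
elementary probability, we need only two textbook facts.
\begin{description}
\item[\textnormal{\textsc{[Norm]}}] If $Z$ is a $p$-by-$n$ matrix of
independent standard normals, its operator norm satisfies
$\E\|Z\|\le\sqrt n+\sqrt p$ and
$\Prob(\|Z\|>\sqrt n+\sqrt p+t)\le e^{-t^2/2}$ for $t>0$
\cite[Theorem II.13]{DS}.
\item[\textnormal{\textsc{[Pr\'ekopa]}}] Integrating a log-concave function
over some of its variables gives a log-concave function of the others
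\cite{prekopa}.
\end{description}

\subsection{Shrinkage in the Spiked Covariance Model}

The following assumptions are in force throughout.
\begin{description}
\item[\Asy] $p=p_n$ and $\gamma_n=p/n\to\gamma\in(0,1]$.
\item[\Spike] $\Sigma=I+\sum_{i\le r}(\ell_i-1)u_iu_i'$, with nonrandom
orthonormal $u_i$ and fixed $\ell_1\ge\dots\ge\ell_r\ge1$. The spikes
exceeding $\ell_+=1+\sqrt\gamma$ are distinct, and $m$ denotes their number.
\end{description}
Set $\ell_j=1$ for $j>r$. Unlike \cite{DGJ}, we allow ties among the small
spikes. As a result, \emph{$r$ may be replaced by any larger fixed integer}.

The bulk edge is $\lambda_+=\lambda_+(\gamma)=(1+\sqrt\gamma)^2$. For
$\ell>\ell_+$ define $\lambda(\ell)$ and $c(\ell)>0$ by
\begin{equation}\label{eq:lamc}
\lambda(\ell)=\ell+\frac{\gamma\ell}{\ell-1},\qquad
c^2(\ell)=\frac{1-\gamma/(\ell-1)^2}{1+\gamma/(\ell-1)}.
\end{equation}
For $1\le\ell\le\ell_+$ put $\lambda(\ell)=\lambda_+$ and $c(\ell)=0$. The map
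$\lambda(\cdot)$ is an increasing bijection from $[\ell_+,\infty)$ to
$[\lambda_+,\infty)$, with inverse denoted $\ell(\cdot)$.

A \emph{shrinker} is a measurable function $\eta:[0,\infty)\to[1,\infty)$,
and a \emph{bulk shrinker} is one that equals $1$ on $[0,\lambda_+]$. The
corresponding estimator and its truncations are
\[
\hat\Sigma_\eta=\sum_{j\le p}\eta(\lambda_j)v_jv_j',\qquad
\hat\Sigma_{\eta,k}=I+\sum_{j\le k}(\eta(\lambda_j)-1)v_jv_j'.
\]

\begin{defn}\label{def:loss}
\textbf{Decomposable Loss.} A family $L_p(A,B)\ge0$ of functions of two
positive definite $p$-by-$p$ matrices is a \emph{decomposable loss} if it
vanishes exactly when $A=B$, is continuous in $B$, and satisfies
\[
L(OAO',OBO')=L(A,B),\qquad
L(\oplus_iA_i,\oplus_iB_i)=\agg_i L(A_i,B_i)
\]
for orthogonal $O$ and blocks of matching sizes. Here $\agg$ stands either
always for a sum or always for a maximum.
\end{defn}

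This is the class treated in \cite{DGJ}, where 26 examples are listed. With
$c=c(\ell)$ and $s=\sqrt{1-c^2}$, put
\begin{gather}
F(\ell,a)=L_2\left(\begin{bmatrix}\ell&0\\0&1\end{bmatrix},\;
I_2+(a-1)\begin{bmatrix}c^2&cs\\cs&s^2\end{bmatrix}\right),\label{eq:F}\\
L_\infty(\ell_1,\ldots,\ell_r|\eta)
=\agg_{i\le r}F\big(\ell_i,\eta(\lambda(\ell_i))\big).\label{eq:Linf}
\end{gather}
The main result of \cite{DGJ} says that \eqref{eq:Linf} is the limiting loss
of $\hat\Sigma_\eta$, and that minimizing $F(\ell,\cdot)$ produces a shrinker
that dominates all others. It occupies Theorem~1, Lemma~7 and Proposition~2
there, and is Theorem~\ref{thm:main} here. Their Theorem~2, which says that
under Frobenius or Stein loss no other choice of eigenvalues does better in
the limit, is Theorem~\ref{thm:oracle} here.

\subsection{Three observations}

\noindent\textsc{[Obs.~1]} \textit{Each further noise outlier costs a constant
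factor in probability.} A white Wishart matrix has the spectrum of a
tridiagonal Gram matrix of independent vectors. Scan it until an eigenvalue
beyond the edge appears, cut it there, and start again.

\smallskip
\noindent\textsc{[Obs.~2]} \textit{In a suitable basis, $S$ converges.} The
limit is a direct sum of $r$ tridiagonal matrices, one for each spike. Their
eigenvectors are geometric after the first entry, and this gives
\eqref{eq:lamc}.

\smallskip
\noindent\textsc{[Obs.~3]} \textit{The estimator usually equals its
truncation.} For a shrinker that is $1$ up to $\lambda_+(\gamma_n)$,
\textsc{[Obs.~1]} gives $\hat\Sigma_\eta=\hat\Sigma_{\eta,k}$ except with
probability exponentially small in $k$. So the loss need only be examined in a
fixed dimension, where continuity is enough.

\subsection{Organization of the paper}

Section~\ref{sec:band} constructs the band form. Sections~\ref{sec:edge}
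and~\ref{sec:spike} establish \textsc{[Obs.~1]} and \textsc{[Obs.~2]}.
Section~\ref{sec:loss} uses \textsc{[Obs.~3]} to prove the main theorem; a
reader who grants the classical limits \eqref{eq:limits}, as \cite{DGJ} does,
can go there directly from Section~\ref{sec:edge}. Section~\ref{sec:oracle}
treats the oracle, and Section~\ref{sec:disc} relates the argument to earlier
work.

\section{Reduction to Band Form}\label{sec:band}

Choose coordinates with $u_i=e_i$, and write
$S=\Sigma^{1/2}ZZ'\Sigma^{1/2}/n$ with $Z$ as in \textsc{[Norm]}. The
following version of Householder reduction is due to Bloemendal and Vir\'ag
\cite{BV}.

\begin{lemma}\label{lem:band}
\textbf{Band Form.} Let $1\le r\le p$. There are random orthogonal matrices
$O=I_r\oplus O_1$ and $Q$ such that $Y=OZQ$ has independent entries, with
$Y_{jk}=0$ unless $0\le j-k\le r$, and
\[
Y_{kk}\sim\chi_{n-k+1},\qquad Y_{k+r,k}\sim\chi_{p-r-k+1},\qquad
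Y_{jk}\sim\mathcal N(0,1)\quad(0<j-k<r).
\]
\end{lemma}

\begin{proof}
For $k=1,\ldots,\min(n,p)$ do the following. Apply a reflection to columns
$k,\ldots,n$ that turns the segment of row $k$ in those columns into its
length followed by zeros. Then, if $k+r\le p$, apply a reflection to rows
$k+r,\ldots,p$ that does the same to the segment of column $k$ in those rows.
This finishes row $k$ and column $k$. Earlier rows and columns do not change,
since they vanish wherever the reflections act.

Inductively, before step $k$ the block with both indices at least $k$ is
standard Gaussian and independent of the finished entries. Each reflection
depends only on the segment it reduces. By rotation invariance, the rest of
the block stays standard Gaussian and independent of that segment and of the
finished entries. The stated laws follow.
\end{proof}

\section{Eigenvalues Beyond the Bulk Edge}\label{sec:edge}

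\begin{proposition}\label{prop:count}
\textbf{Geometric Tail.} Let $N$ be the number of singular values of $Z$
exceeding $t=\sqrt n+\sqrt p$. For all $n,p,k\ge1$,
\[
\Prob(N\ge k)\le\Prob(N\ge1)^k\le(1-e^{-1})^k.
\]
\end{proposition}

\begin{proof}
Take $r=1$ in Lemma~\ref{lem:band}. Then $T=YY'$ is tridiagonal, and is the
Gram matrix of the independent rows of $Y$. Let $N[i,j]$ count the eigenvalues
above $t^2$ of its principal submatrix on the indices $i,\ldots,j$, with value
$0$ if $i>j$. By Cauchy interlacing, $N[i,j]\le N[1,p]=N$.

On $\{N\ge1\}$, let $\tau$ be the least $j$ with $N[1,j]\ge1$. Suppose
$\tau=j$, and delete row and column $j$ of $T$. This lowers the count by at
most one and leaves a direct sum of two blocks, the first of which contributes
nothing. Hence $N\le1+N[j+1,p]$. The event $\{\tau=j\}$ depends on the first
$j$ rows of $Y$, and $N[j+1,p]$ depends on the others. So
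\[
\Prob(N\ge k+1)\le\sum_{j=1}^p\Prob(\tau=j)\,\Prob(N[j+1,p]\ge k)
\le\Prob(N\ge1)\,\Prob(N\ge k),
\]
which gives the first inequality.

For the second, let $G(x)=\Prob(\|Z\|\le x)$. Since $\{(z,x):\|z\|\le x\}$ is
convex, $G$ is log-concave by \textsc{[Pr\'ekopa]}. It is also continuous, so
$G(\|Z\|)$ is uniform on $(0,1)$. By \textsc{[Norm]} and Jensen's inequality,
\[
\log\Prob(N=0)=\log G(t)\ge\log G(\E\|Z\|)\ge\E\log G(\|Z\|)=-1.\qedhere
\]
\end{proof}

The nonzero eigenvalues of $nS$ are those of $Z'\Sigma Z$, which differs from
$Z'Z$ by a matrix of rank at most $r$. Thus $n\lambda_{r+j}\le\sigma_j(Z)^2$,
where $\sigma_j$ is the $j$th largest singular value. Since
$n\lambda_+(\gamma_n)=(\sqrt n+\sqrt p)^2$, Proposition~\ref{prop:count} gives
\begin{equation}\label{eq:tail}
\Prob\big(\lambda_{k+1}>\lambda_+(\gamma_n)\big)\le(1-e^{-1})^{k-r+1},
\qquad r\le k<p.
\end{equation}
Also $n\lambda_1\le\ell_1\|Z\|^2$. By \textsc{[Norm]} and Borel--Cantelli,
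almost surely
\begin{equation}\label{eq:crude}
\limsup\lambda_{r+1}\le\lambda_+,\qquad \limsup\lambda_1<\infty.
\end{equation}

\section{Limits of Eigenvalues and Eigenvectors}\label{sec:spike}

The matrix $O$ of Lemma~\ref{lem:band} fixes $u_1,\ldots,u_r$ and commutes
with $\Sigma$. We may therefore replace $S$ by
$OSO'=\Sigma^{1/2}YY'\Sigma^{1/2}/n$ without changing the eigenvalues or the
inner products $\langle u_i,v_j\rangle$, $i\le r$. In this section we do so,
and pad $S$ with zeros so that it acts on the space $\Hc$ of square-summable
sequences. Note that $S_{jk}=0$ for $|j-k|>r$.

By exponential tail bounds and Borel--Cantelli, almost surely
$Y_{jk}/\sqrt n\to\delta_{jk}+\sqrt\gamma\,\delta_{j,k+r}$ for all $j,k$.
Hence $S$ converges entrywise to $J=\oplus_{i\le r}J(\ell_i)$, where
$J(\ell_i)$ acts on the coordinates $i,i+r,i+2r,\ldots$ and
\[
J(\ell)=\begin{bmatrix}
\ell&\sqrt{\gamma\ell}\\
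\sqrt{\gamma\ell}&1+\gamma&\sqrt\gamma\\
&\sqrt\gamma&1+\gamma&\sqrt\gamma\\
&&\ddots&\ddots&\ddots
\end{bmatrix}.
\]
As $S$ is banded, each of its columns converges in norm. As $\|S\|$ is bounded
by \eqref{eq:crude}, $Sx\to Jx$ for every $x\in\Hc$.

\begin{lemma}\label{lem:J}
\textbf{Eigenvectors of the Limit.} If $1\le\ell\le\ell_+$, then $J(\ell)$ has
no eigenvector in $\Hc$. If $\ell>\ell_+$, it has exactly one unit eigenvector
up to sign, with eigenvalue $\lambda(\ell)$ and first coordinate $c(\ell)$.
\end{lemma}

\begin{proof}
Write $x=(y_0/\sqrt\ell,y_1,y_2,\ldots)$. Then $J(\ell)x=\lambda x$ reads
\[
\ell(y_0+\sqrt\gamma\,y_1)=\lambda y_0,\qquad
\sqrt\gamma\,(y_{k-1}+y_{k+1})+(1+\gamma)y_k=\lambda y_k\quad(k\ge1).
\]
The characteristic roots of the recurrence have product $1$. If they lie on
the unit circle, no nonzero solution tends to zero. So a nonzero
square-summable solution has the form $y_k=y_0\rho^k$, with $\rho$ real,
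$0<|\rho|<1$, and
\[
\lambda=(1+\sqrt\gamma\,\rho)(1+\sqrt\gamma/\rho).
\]
The first equation says $\lambda=\ell(1+\sqrt\gamma\,\rho)$. Since
$1+\sqrt\gamma\,\rho>0$, the two agree exactly when
$\rho=\sqrt\gamma/(\ell-1)$, and this is below $1$ exactly when $\ell>\ell_+$.
In that case $\lambda=\lambda(\ell)$, and the squared first coordinate of
$x/\|x\|$ is
\[
\frac{1/\ell}{1/\ell+\rho^2/(1-\rho^2)}
=\frac{1-\rho^2}{1+(\ell-1)\rho^2}=c^2(\ell).\qedhere
\]
\end{proof}

Thus the only eigenvalues of $J$ are
$\lambda(\ell_1)>\dots>\lambda(\ell_m)$, all above $\lambda_+$. They have unit
eigenvectors $w_1,\ldots,w_m$ with
$\langle u_i,w_j\rangle=\delta_{ij}c(\ell_i)$ for $i\le r$.

\begin{proposition}\label{prop:spike}
\textbf{Spiked Limits.} Almost surely,
\begin{gather}
\lambda_i\to\lambda(\ell_i),\qquad
|\langle u_i,v_j\rangle|\to\delta_{ij}c(\ell_i)\qquad(i,j\le r),
\label{eq:limits}\\
\max_{i\le r,\ m<j\le p}|\langle u_i,v_j\rangle|\to0.\label{eq:deloc}
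\end{gather}
\end{proposition}

\begin{proof}
\textit{Eigenvalues.} For $j\le m$ we have $\|(S-\lambda(\ell_j))w_j\|\to0$,
so some eigenvalue of $S$ tends to $\lambda(\ell_j)$. These $m$ limits are
distinct and exceed $\lambda_+$. Hence $\lambda_j\to\lambda(\ell_j)$ for
$j\le m$, provided that
\begin{equation}\label{eq:gap}
\limsup\lambda_{m+1}\le\lambda_+.
\end{equation}
If $m=r$, this is \eqref{eq:crude}. If $m<r$, raise
$\ell_{m+1},\ldots,\ell_r$ to decreasing values in $(\ell_+,\ell_++\epsilon)$,
with $\epsilon$ small. This increases $Z'\Sigma Z$, so the case just settled
gives $\limsup\lambda_{m+1}\le\lambda(\ell_++\epsilon)$. Letting
$\epsilon\to0$ proves \eqref{eq:gap}.

For $m<j\le r$ we also need a lower bound. On the span of the $r$ vectors
$\sum_{k=1}^Ke_{i+kr}$, $i\le r$, the Rayleigh quotient of $J$ equals
$\lambda_+-2\sqrt\gamma/K$. As $K$ is arbitrary, the min-max principle gives
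$\liminf\lambda_r\ge\lambda_+$.

\textit{Eigenvectors.} For $j\le m$, all eigenvalues of $S$ other than
$\lambda_j$ eventually stay at a distance at least $\delta>0$ from
$\lambda(\ell_j)$. So
$\delta\|w_j-\langle w_j,v_j\rangle v_j\|\le\|(S-\lambda(\ell_j))w_j\|\to0$,
and $v_j\to w_j$ after a choice of signs.

It remains to prove \eqref{eq:deloc}. If it fails, then for some $i\le r$ and
along a subsequence there are indices $j_n>m$ with
$|\langle u_i,v_{j_n}\rangle|$ bounded away from $0$. By \eqref{eq:gap} and a
diagonal argument, we may assume that $\lambda_{j_n}\to\lambda\le\lambda_+$
and that $v_{j_n}\to x$ coordinatewise. Then $x\ne0$, and $x\in\Hc$ by Fatou's
lemma. Each row of $Sv_{j_n}$ involves at most $2r+1$ fixed coordinates, so we
may pass to the limit and get $Jx=\lambda x$. But $J$ has no eigenvalue at or
below $\lambda_+$.
\end{proof}

\section{Asymptotic Loss and the Optimal Shrinker}\label{sec:loss}

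For $a\in[1,\infty)^k$ write $\hat\Sigma(a)=I+\sum_{j\le k}(a_j-1)v_jv_j'$.
The next lemma is the block-diagonalization idea of \cite{DGJ}. We carry it
out with a polar decomposition, which requires no rank condition.

\begin{lemma}\label{lem:loss}
\textbf{Loss at Fixed Rank.} Let $L$ be a decomposable loss and fix $k\ge r$.
Almost surely, uniformly for $a$ in bounded subsets of $[1,\infty)^k$,
\[
L_p(\Sigma,\hat\Sigma(a))\to\agg_{j\le k}F(\ell_j,a_j).
\]
\end{lemma}

\begin{proof}
After adding spikes equal to $1$, we may assume $k=r$. Let $p\ge2r$, and split
$[v_1\cdots v_r]$ into its first $r$ rows $C=(\langle u_i,v_j\rangle)$ and its
remaining rows. By polar decomposition, an orthogonal transformation of the
last $p-r$ coordinates turns the remaining rows into $R=(I_r-C'C)^{1/2}$
followed by zeros. This transformation preserves $\Sigma$. Discarding a common
identity block, we get
\[
L_p(\Sigma,\hat\Sigma(a))=L_{2r}\left(\diag(\ell_j)\oplus I_r,\;
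I_{2r}+\begin{bmatrix}C\\R\end{bmatrix}\diag(a_j-1)
\begin{bmatrix}C\\R\end{bmatrix}'\right).
\]
The right side is a fixed continuous function of $(C,a)$ on
$\{\|C\|\le1\}\times[1,\infty)^r$, hence uniformly continuous on bounded sets.
By \eqref{eq:limits}, $C\to\diag(c(\ell_j))$ after a choice of signs. At this
limit $R$ is diagonal too, and pairing coordinate $j$ with $r+j$ splits both
matrices into the blocks of \eqref{eq:F}.
\end{proof}

\begin{thm}\label{thm:main}
\textbf{Optimal Shrinkage.} Assume \Asy\ and \Spike, and let $L$ be a
decomposable loss.
\begin{enumerate}
\item[(a)] If the shrinker $\eta$ is continuous at
$\lambda(\ell_1),\ldots,\lambda(\ell_r)$, then almost surely
\[
L_p(\Sigma,\hat\Sigma_{\eta,r})\to L_\infty(\ell_1,\ldots,\ell_r|\eta).
\]
If also $\eta=1$ on $[0,\lambda_++\epsilon]$ for some $\epsilon>0$, the same
holds for $\hat\Sigma_\eta$.

\item[(b)] Let $\eta(\lambda,g)\ge1$ be jointly continuous and equal to $1$
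for $\lambda\le\lambda_+(g)$, where $g$ ranges over a set containing $\gamma$
and the $\gamma_n$. Put $\eta_n=\eta(\cdot,\gamma_n)$. Then both
$L_p(\Sigma,\hat\Sigma_{\eta_n})$ and $L_p(\Sigma,\hat\Sigma_{\eta_n,r})$
converge in probability to
$L_\infty(\ell_1,\ldots,\ell_r|\eta(\cdot,\gamma))$.

\item[(c)] Suppose that for each $\ell>\ell_+$ the function $F(\ell,\cdot)$
has a unique minimizer $a^*(\ell)$ in $[1,\infty)$. Set
\[
\eta^*(\lambda)=\begin{cases}
a^*(\ell(\lambda))&\lambda>\lambda_+,\\ 1&\lambda\le\lambda_+.\end{cases}
\]
Then, for every shrinker $\eta$, every $r$ and all spikes,
\[
L_\infty(\ell_1,\ldots,\ell_r|\eta^*)\le L_\infty(\ell_1,\ldots,\ell_r|\eta).
\]
If $\eta$ differs from $\eta^*$ anywhere on $[\lambda_+,\infty)$, as every
other bulk shrinker does, the inequality is strict for some single spike.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Apply Lemma~\ref{lem:loss} with $a_j=\eta(\lambda_j)$, which tends to
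$\eta(\lambda(\ell_j))$. Under the additional hypothesis, \eqref{eq:crude}
gives $\hat\Sigma_\eta=\hat\Sigma_{\eta,r}$ for all large $n$.

(b) Call the claimed limit $L_\infty$, and fix $k\ge r$. By \eqref{eq:limits}
for the model with $k$ spikes,
$\eta_n(\lambda_j)\to\eta(\lambda(\ell_j),\gamma)$ for $j\le k$. For $j>r$
this limit is $1$, and $F(1,1)=0$. So Lemma~\ref{lem:loss} gives
$L_p(\Sigma,\hat\Sigma_{\eta_n,k})\to L_\infty$ almost surely, whatever the
value of $k$. Now $\hat\Sigma_{\eta_n}=\hat\Sigma_{\eta_n,k}$ unless
$\lambda_{k+1}>\lambda_+(\gamma_n)$. By \eqref{eq:tail}, for every
$\epsilon>0$,
\[
\limsup_{n\to\infty}
\Prob\big(|L_p(\Sigma,\hat\Sigma_{\eta_n})-L_\infty|>\epsilon\big)
\le(1-e^{-1})^{k-r+1}.
\]
Let $k\to\infty$.

(c) If $\ell\le\ell_+$, then $c=0$ and both matrices in \eqref{eq:F} are
diagonal. Hence
\begin{equation}\label{eq:sub}
F(\ell,a)=\agg\{L_1(\ell,1),\,L_1(1,a)\},
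\end{equation}
which is minimized at $a=1$. So $\eta^*$ minimizes every term of
\eqref{eq:Linf}. If $\eta(\lambda)\ne\eta^*(\lambda)$ at some
$\lambda>\lambda_+$, the spike $\ell(\lambda)$ gives strict inequality by
uniqueness of the minimizer. If $\eta(\lambda_+)\ne1$, the spike $\ell=1$ does
so by \eqref{eq:sub}.
\end{proof}

\textit{Example: nuclear and operator norms.} Let $\ell>\ell_+$, $x=\ell-1$
and $y=a-1$. The difference of the two matrices in \eqref{eq:F} has trace
$x-y$ and determinant $-xys^2$. Its nuclear norm is therefore $D$, and its
operator norm is $(|x-y|+D)/2$, where
\[
D^2=(x-y)^2+4xys^2=\big(y-x(1-2s^2)\big)^2+4x^2c^2s^2.
\]
Nuclear norm loss thus has $a^*=\max\{1+(\ell-1)(1-2s^2),1\}$, and part (b)
applies to $\eta^*$. Since $|\partial D/\partial y|<1$, operator norm loss has
$a^*=\ell$, with $F(\ell,\ell)=(\ell-1)s>\sqrt\gamma$. In this case $\eta^*$
jumps at the edge, but the proof of (b) still applies when $\ell_1>\ell_+$.
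Indeed, by \eqref{eq:sub} the terms with $m<j\le k$ in Lemma~\ref{lem:loss}
are $\max(\ell_j,a_j)-1\le\sqrt\gamma+o(1)$, so eventually they do not affect
the maximum.

\section{Comparison with the Equivariant Oracle}\label{sec:oracle}

The oracle knows $\Sigma$ and may attach any eigenvalues to $v_1,\ldots,v_p$.
Its loss is a lower bound for that of every procedure that retains the sample
eigenvectors.

\begin{thm}\label{thm:oracle}
\textbf{Oracle Optimality.} Assume \Asy\ and \Spike. Let $L(A,B)$ be the
Frobenius loss $\|A-B\|_F^2$ or the Stein loss
$\tr(A^{-1}B-I)-\log\det(A^{-1}B)$. Then $a^*(\ell)$ equals $\ell c^2+s^2$ or
$\ell/(c^2+\ell s^2)$ respectively, and almost surely
\[
\min_{a\in[1,\infty)^p}L_p(\Sigma,\hat\Sigma(a))
\to L_\infty(\ell_1,\ldots,\ell_r|\eta^*).
\]
The loss of $\hat\Sigma_{\eta^*}$, with $\eta^*$ computed at $\gamma_n$, has
the same limit in probability.
\end{thm}

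\begin{proof}
As in \cite{DGJ}, we separate the variables. Define
\[
\begin{array}{lll}
\text{Frobenius:}&\beta(\ell)=\ell-1,&H(b,a)=(a-1)^2-2(a-1)b,\\[2pt]
\text{Stein:}&\beta(\ell)=1/\ell-1,&H(b,a)=(a-1)(1+b)-\log a,
\end{array}
\]
and $b_j=\sum_{i\le r}\beta(\ell_i)\langle u_i,v_j\rangle^2$, which lies
between $0$ and $\beta(\ell_1)$. Expanding the loss in dimensions $p$ and $2$
gives
\[
L_p(\Sigma,\hat\Sigma(a))=\sum_{i\le r}L_1(\ell_i,1)+\sum_{j\le p}H(b_j,a_j),
\qquad F(\ell,a)=L_1(\ell,1)+H(\beta(\ell)c^2,a).
\]
For $b$ between $0$ and $\beta(\ell_1)$, the unique minimizer of $H(b,\cdot)$
is $1+b$ or $1/(1+b)$ respectively, and it is at least $1$. This gives the
formulas for $a^*$. The minimum is $h(b)=-b^2$ or $h(b)=\log(1+b)-b$, so
$|h(b)|\le Kb^2$ with $K$ depending only on $\ell_1$.

For $j\le r$, \eqref{eq:limits} gives $b_j\to\beta(\ell_j)c^2(\ell_j)$, and so
$L_1(\ell_j,1)+h(b_j)\to\min_aF(\ell_j,a)$. For the other terms, use
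$\sum_j\langle u_i,v_j\rangle^2=1$ and \eqref{eq:deloc}:
\[
\sum_{j>r}|h(b_j)|\le K\Big(\max_{j>r}|b_j|\Big)\sum_{i\le r}|\beta(\ell_i)|
\to0.
\]
This proves the limit. Both formulas for $a^*$ equal $1$ at $c=0$, so $\eta^*$
is jointly continuous in $(\lambda,\gamma)$, and Theorem~\ref{thm:main}(b)
gives the last assertion.
\end{proof}

\section{Discussion}\label{sec:disc}

The theorems, the shrinker formulas and the reduction to $2$-by-$2$ blocks
are due to Donoho, Gavish and Johnstone \cite{DGJ}. The main change is in the
passage from known to unknown rank. In \cite{DGJ} that step uses the tail sums
of \cite{J}, which are derived from the one-point function of the real Wishart
ensemble and uniform Airy asymptotics. It also assumes a growth bound on
$\eta$ and a Lipschitz bound on $L_p$ that is uniform in $p$; the latter is
verified for the 26 losses in a supplement. The later treatment of Donoho and
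Feldman \cite{DF} takes the rank as known and refers to \cite{DGJ} for this
step. Here it takes Proposition~\ref{prop:count} and a truncation, and neither
bound is assumed.

Two smaller steps also become simpler. That $a=1$ is optimal below the
threshold is a hypothesis of \cite[Theorem 1]{DGJ}, checked separately for the
26 losses. By \eqref{eq:sub} it holds for every decomposable loss. And the
oracle argument of \cite{DGJ} treats $v_j$, $j>r$, as uniform on the sphere,
which rotation invariance guarantees only when $\Sigma=I$. The compactness
argument for \eqref{eq:deloc} takes its place and covers critical spikes.

The tools have their own history. Tridiagonal and bidiagonal models go back to
Trotter \cite{trotter}, Silverstein \cite{silverstein}, and Dumitriu and
Edelman \cite{DE}. The band form was introduced in \cite{BV} to study
near-critical fluctuations. Entrywise convergence to a constant tridiagonal
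matrix is explained by Vir\'ag \cite{virag}, and Holcomb and Vir\'ag \cite{HV}
use it for the rank-one Wigner transition; Section~\ref{sec:spike} adapts that
idea. Related routes to the spiked limits use spectral measures \cite{noiry}
or the Lanczos algorithm \cite{ADT}. The stopping time in
Proposition~\ref{prop:count} is a finite counterpart of counting eigenvalues
by explosions and restarts of a Riccati diffusion, as in Ram\'irez, Rider and
Vir\'ag \cite{RRV}. The constant $1/e$ is the classical Gr\"unbaum-type bound
for log-concave laws. Much finer tail estimates have been obtained from
tridiagonal models by Ledoux and Rider \cite{LR} and Baslingker
\cite{baslingker}.

Our argument does not identify limit laws at the edge. It gives $\E N\le e-1$
for all $n$ and $p$, whereas \cite{J} finds the limit of $\E N$, about $0.17$.
Nor does it give the Tracy--Widom probability in \cite[Proposition 3]{DGJ},
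which concerns a discontinuous shrinker with a random limiting loss. The
optimality theorems require neither.

\end{document}
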